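\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Space-time estimates and self-focusing of plasma waves for the 1D bipolar compressible Navier--Stokes--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study small localized perturbations of a constant state for the bipolar Navier--Stokes--Poisson system on the line, with arbitrary masses, viscosities and pressure laws. The known pointwise estimates in three dimensions bound the solution by waves whose amplitude is proportional to the data. We prove that in one dimension such an estimate is false for every choice of the coefficients, and we find what replaces it. The solution splits into two Burgers waves and a plasma wave whose envelope obeys a focusing Ginzburg--Landau equation. It satisfies a global pointwise estimate with the diffusive rate. However, if the initial plasma wave has nondegenerate mass $M_0$, its rescaled amplitude rises to a level independent of the data, at a time with $\log t\sim(2\alpha|M_0|^2)^{-1}$ and $\alpha$ explicit. When viscosity dominates dispersion, the plasma wave converges to a self-similar soliton. Up to a phase, this soliton is the same for all such data, however small.

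\medskip
\noindent\textbf{Key Words:} Green's function; bipolar Navier--Stokes--Poisson system; pointwise estimates; self-focusing; self-similar soliton.

\noindent\textbf{MSC2020:} 35B40; 35C06; 35Q35; 35Q56.

\section{Introduction}

We consider two viscous barotropic fluids, ions ($j=1$) and electrons ($j=2$), coupled by the electric field which they generate:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t\rho_j+\p_x(\rho_ju_j)=0,\\
&m_j\big\{\p_t(\rho_ju_j)+\p_x(\rho_ju_j^2)\big\}+\p_xP_j(\rho_j)=\mu_j\p_x^2u_j+q_j\rho_jE,\\
&\p_xE=\rho_1-\rho_2,\qquad E(\pm\infty,t)=0.
\end{aligned}\right.
\end{equation}
Here $x\in\R$, the charges are $q_1=1$ and $q_2=-1$, and the masses $m_j$ and viscosities $\mu_j$ are positive. The pressures are smooth. We write $P_j',P_j''$ for their derivatives at $1$, and assume $P_j'>0$. No relation between the two fluids is imposed. After a change of units, \eqref{sys} is the system for plane waves of the three-dimensional model studied in \cite{WW17,WW22}.

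The basic question is which waves emerge from a small localized disturbance of the state $\rho_j=1$, $u_j=E=0$. For a neutral fluid the answer is classical. On the line the solution splits into heat and Burgers diffusion waves, whose masses are conserved quantities; see Kawashima \cite{K87}, Zeng \cite{Z} and Liu--Zeng \cite{LZ}. Higher-order pointwise expansions are given in \cite{Ko,LSWX}. In several dimensions, the work of Hoff--Zumbrun \cite{HZ} and Liu--Wang \cite{LW} led to the generalized Huygens' principle.

For the bipolar system in $\R^3$, $L^2$ decay rates are given in \cite{LYZ,CWZ}. Wu and Wang proved the generalized Huygens' principle, first for fluids with equal coefficients \cite{WW17}, and then for unequal viscosities and equal sound speeds \cite{WW22}. In these results, as for neutral fluids, each wave has an amplitude proportional to the size of the data. In one dimension, the energy method gives the stability of rarefaction waves and boundary layers \cite{DY,DL}. To our knowledge, neither a pointwise estimate nor the asymptotic profile was known for \eqref{sys} near a constant state.

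The aim of this paper is to treat the one-dimensional problem, in which the nonlinearity turns out to determine the size of the electric field. Put $m=m_1+m_2$ and $\theta_j=m_j/m$. The perturbation of the mass density, the momentum and the current are
\[
N=\theta_1\rho_1+\theta_2\rho_2-1,\qquad Q=\theta_1\rho_1u_1+\theta_2\rho_2u_2,\qquad J=\rho_1u_1-\rho_2u_2.
\]
We shall use the constants
\begin{equation}\label{const}
\begin{gathered}
c^2=\frac{P_1'+P_2'}{m},\qquad \omega^2=\frac1{m_1}+\frac1{m_2},\qquad
\nu_s=\frac{\mu_1+\mu_2}{2m},\qquad \Gamma=c^2+\frac{P_1''+P_2''}{2m},\\
\nu=\frac12\Big(\frac{\theta_2\mu_1}{m_1}+\frac{\theta_1\mu_2}{m_2}\Big)
+\frac{i}{2\omega}\Big(\frac{\theta_2P_1'}{m_1}+\frac{\theta_1P_2'}{m_2}\Big),\qquad
\kappa=\frac{\omega}{2mc^2}.
\end{gathered}
\end{equation}
The linearized system carries two sound waves with speeds $\pm c$, and a standing plasma wave $E\approx2\Re(e^{-i\omega t}A)$. Averaged over a period, the plasma wave exerts the pressure $|A|^2$, which digs a cavity $N\approx-|A|^2/(mc^2)$. The cavity lowers the local plasma frequency, and one is led to
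\begin{equation}\label{cgl}
A_t=\nu A_{xx}+i\kappa|A|^2A.
\end{equation}
This is a viscous form of Zakharov's mechanism for the focusing of Langmuir waves \cite{Za}. A diffusion wave in $\R^n$ has $|A|^2\sim t^{-n}$, so the cubic term is critical exactly when $n=1$. Its effect on the mass $\int A\,dx$ is measured by
\begin{equation}\label{alpha}
\alpha=\Re\frac{i\kappa}{4\pi\sqrt{2|\nu|^2+\nu^2}}.
\end{equation}
Since $\Re\nu$, $\Im\nu$ and $\kappa$ are positive, \emph{$\alpha>0$ for all coefficients}. Thus the cubic term always amplifies.

There are three difficulties. First, because of this sign, no ansatz with a small amplitude can be closed. We prove instead a nonperturbative bound for \eqref{cgl} in self-similar variables (Lemma \ref{L:bound}). It rests on the fact that a large amplitude rotates the phase unevenly, and so creates gradients which viscosity dissipates. Second, the sound waves act on $A$ as a potential of size $t^{-1/2}$, much larger than the cavity, which has depth $t^{-1}$. Pointwise estimates are needed to show that the former is harmless and to extract the latter. Third, \eqref{cgl} contains no term which visibly stops the growth. The saturation appears only at fifth order in the amplitude.

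We now state the results. Let $T=1+t$, $c_\pm=\pm c$, $c_0=0$, and
\[
\psi_j(x,t)=T^{-1/2}\Big(1+\frac{(x-c_jt)^2}{T}\Big)^{-a/2},\qquad \Psi=\psi_++\psi_-+\psi_0.
\]
Write $V=(\rho_1-1,\rho_2-1,u_1,u_2,E)$. We assume that the initial value $V_0$ satisfies the Poisson equation and
\begin{equation}\label{data}
\|\jp x^2V_0\|_{H^\ell(\R)}\le\e.
\end{equation}
Let $\Theta_\pm=T^{-1/2}\bar\Theta_\pm((x\mp ct)/\sqrt T)$ be the Burgers diffusion waves determined by
\[
\p_t\Theta_\pm\pm\p_x\Big(c\,\Theta_\pm+\frac\Gamma{2c}\Theta_\pm^2\Big)=\nu_s\p_x^2\Theta_\pm,\qquad
\int\Theta_\pm dx=\frac12\int\Big(N_0\pm\frac{Q_0}c\Big)dx.
\]

\begin{theorem}[Space-time estimate]\label{T1}
There are absolute constants $a>1$, $\sigma>0$ and $\ell\in\mathbb N$ with the following property. For any coefficients and all sufficiently small $\e$, the system \eqref{sys} with data \eqref{data} has a unique global classical solution, and
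\begin{equation}\label{main}
|V(x,t)|\le C\e(\psi_++\psi_-)+C\psi_0.
\end{equation}
For $\log T\le\e^{-2}/C$ the last term can be replaced by $C\e\psi_0$. Moreover, for $1\le p\le\infty$,
\begin{equation}\label{prof}
\begin{aligned}
&\|N-\Theta_+-\Theta_-\|_{L^p}+\|Q-c(\Theta_+-\Theta_-)\|_{L^p}\\
&\qquad+\Big\|E-\frac{iJ}\omega-\frac{2e^{-i\omega t}}{\sqrt T}\,v\Big(\frac{\cdot}{\sqrt T},\log T\Big)\Big\|_{L^p}\le C\e T^{-\frac12(1-\frac1p)-\sigma},
\end{aligned}
\end{equation}
where $v(y,\tau)$ is a bounded solution of
\begin{equation}\label{env}
v_\tau=\nu v_{yy}+\tfrac12(yv)_y+i\kappa|v|^2v+r
\end{equation}
with $|r|\le C\e e^{-\sigma\tau}\jp y^{-(1+a)/2}$.
\end{theorem}

The second theorem shows that the factor $\e$ is really missing from the last term of \eqref{main}. Define the initial mass of the plasma wave by
\[
M_0=\frac12\int_\R\Big(E_0-\frac i\omega J_0\Big)dx.
\]

\begin{theorem}[Self-focusing]\label{T2}
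For any coefficients there is $c_*>0$ such that, for small $\e$, each solution in Theorem \ref{T1} satisfies exactly one of the following.
\begin{enumerate}
\item[(i)] $\|(E,J)(t)\|_{L^\infty}\le CT^{-1/2}\min\{\e,T^{-\sigma/8}\}$ for all $t\ge0$.
\item[(ii)] There is a time $t_*$ at which $|E(0,t_*)|\ge c_*(1+t_*)^{-1/2}$.
\end{enumerate}
If $|M_0|\ge\e^{3/2}$, then (ii) holds, and one can take
\begin{equation}\label{time}
\log t_*=\frac{1+O(\e^{1/2})}{2\alpha|M_0|^2}.
\end{equation}
\end{theorem}

The third theorem identifies the final state when the ratio $\eta=\Im\nu/\Re\nu$ of dispersion to viscosity is small.

\begin{theorem}[Universal soliton]\label{T3}
There is an absolute constant $\eta_0>0$ such that the following holds if $\eta\le\eta_0$. There are $\Omega\in\R$ and an even, bounded, integrable profile $W\not\equiv0$, depending only on $(\nu,\kappa)$, with
\begin{equation}\label{W}
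\nu W''+\tfrac12(yW)'+i\kappa|W|^2W=i\Omega W,\qquad
\kappa|W(0)|^2=\frac{(1+o(1))\,\eta}{2\sqrt3\,\log\frac6{3+\sqrt5}}\quad(\eta\to0).
\end{equation}
For small $\e$, every solution in case (ii) of Theorem \ref{T2} has a phase $\vartheta\in\R$ such that
\begin{align}
E(x,t)&=\frac2{\sqrt T}\Re\Big\{e^{i(\vartheta+\Omega\log T-\omega t)}\,W\Big(\frac x{\sqrt T}\Big)\Big\}+O(T^{-\frac12-\sigma_1}),&&x\in\R,\label{Easy}\\
N(x,t)&=-\frac1{mc^2T}\Big|W\Big(\frac x{\sqrt T}\Big)\Big|^2+O(T^{-1-\sigma_1}),&&|x|\le \frac{ct}2.\label{Nasy}
\end{align}
Here $\sigma_1>0$ depends only on the coefficients. The implied constants depend on the solution.
\end{theorem}

\begin{remark}\rm
The condition $|M_0|\ge\e^{3/2}$ holds for all small multiples of a fixed profile with $\int E_0\ne0$ or $\int(u_1-u_2)|_{t=0}\ne0$. It is enough to give the ions a small, compactly supported push in one direction. So the estimate $|V|\le C\e\Psi$, which is the analogue of the results of \cite{LZ,WW17,WW22}, fails for every system \eqref{sys}. Under the hypothesis of Theorem \ref{T3} the plasma wave forgets the size of the data altogether:
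\[
\limsup_{t\to\infty}\sqrt t\,|E(0,t)|=2|W(0)|,\qquad \lim_{t\to\infty}tN(0,t)=-\frac{|W(0)|^2}{mc^2}.
\]
\end{remark}

\begin{remark}\rm
The ratio $\eta$ is small when the viscosities are large, or when the Debye length is small with $P_j'/m_j$ and $\mu_j/m_j$ fixed. Theorems \ref{T1} and \ref{T2} hold for every $\eta$. We do not know whether the convergence to a single soliton persists for $\eta>\eta_0$. Our $a$ is close to $1$ and our $\ell$ is large; we have not tried to optimize them.
\end{remark}

\begin{remark}\rm
The closest earlier results concern scalar equations. Hayashi, Kaikina and Naumkin \cite{HKN} found the asymptotics of small solutions of Ginzburg--Landau equations under a sign condition which, in our notation, is $\alpha\le0$. Gar\'enaux and de Rijk \cite{GR} met a similar resonant cubic term in the viscoelastic Klein--Gordon equation. They prove global decay for the absorbing sign. For the other sign they obtain estimates on exponentially long time intervals, and they expect, but do not prove, an instability. The system \eqref{sys} always has this other sign.

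We borrow several tools: Kawashima's compensated energy \cite{K83}, the cancellation between waves of different speeds \cite{LZ}, normal forms \cite{Sh,GR}, and the spectral gap in self-similar variables \cite{GW}.
\end{remark}

\noindent\textbf{Notation.} We write $\jp x=(1+x^2)^{1/2}$, $S=1+s$ and $|U|_k=\sum_{i\le k}|\p_x^iU|$. Constants $C$ may depend on the coefficients, but not on $\e$ or on time. We put
\[
a=1+\delta,\qquad b=1+\delta/2,\qquad \sigma=\delta/10,
\]
where $\delta>0$ is a small absolute constant fixed in Section 4. The operators
\[
\cL_\pm=\p_t\pm c\,\p_x-\nu_s\p_x^2,\qquad \cL_0=\p_t-\nu\p_x^2
\]
have Gaussian fundamental solutions, denoted by $g_\pm$ and $g_0$.

Section 2 treats the Green's function, and Section 3 the envelope equation \eqref{env}. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5. The convolution estimates are collected in the Appendix.

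\section{Green's function}

\subsection{Linearization and reformulation}

The original unknowns are recovered from
\begin{equation}\label{back}
\rho_1-1=N+\theta_2E_x,\quad \rho_2-1=N-\theta_1E_x,\quad \rho_1u_1=Q+\theta_2J,\quad \rho_2u_2=Q-\theta_1J.
\end{equation}
By \eqref{sys} we have $N_t+Q_x=0$, $E_t+J=0$, and
\begin{align*}
&mQ_t+\p_x\Big\{\sum_j\big(m_j\rho_ju_j^2+P_j(\rho_j)\big)-\tfrac12E^2\Big\}=\p_x^2\sum_j\mu_ju_j,\\
&J_t+\p_x\sum_jq_j\Big(\rho_ju_j^2+\frac{P_j(\rho_j)}{m_j}\Big)=\p_x^2\sum_j\frac{q_j\mu_j}{m_j}u_j+\omega^2(1+N)E+\Big(\frac{\theta_2}{m_1}-\frac{\theta_1}{m_2}\Big)EE_x.
\end{align*}
We symmetrize the acoustic viscosity and subtract the field carried by the sound waves:
\[
\tilde Q=Q+\nu_sN_x,\qquad \tilde E=E-\omega^{-2}\Big(\frac{P_1'}{m_1}-\frac{P_2'}{m_2}\Big)N_x,\qquad U=(N,\tilde Q,\tilde E,J).
\]
Let $\star$ stand for real constants whose values do not matter. Substituting \eqref{back}, we obtain
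\begin{equation}\label{ref}
\left\{\begin{aligned}
&N_t+\tilde Q_x=\nu_sN_{xx},\\
&\tilde Q_t+c^2N_x=\nu_s\tilde Q_{xx}+\star\tilde E_{xx}+\star J_{xx}+\star N_{xxx}+\p_xF_1,\\
&\tilde E_t+J=\star\tilde Q_{xx}+\star N_{xxx},\\
&J_t-\omega^2\tilde E=2(\Re\nu)J_{xx}-2\omega(\Im\nu)\tilde E_{xx}+\star\tilde Q_{xx}+\star N_{xxx}+\omega^2N\tilde E+\p_xF_2.
\end{aligned}\right.
\end{equation}
Here $F_1,F_2$ are smooth functions of $(U,\dots,\p_x^3U)$ which vanish to second order at $0$. Since $\sum m_j\rho_ju_j^2=mQ^2+\omega^{-2}J^2$ up to cubic terms,
\begin{equation}\label{F}
\begin{aligned}
F_1&=-\tilde Q^2-(\Gamma-c^2)N^2-\frac1m\Big(\frac{J^2}{\omega^2}-\frac{\tilde E^2}2\Big)+\tilde F_1,\\
F_2&=(\text{a quadratic form in }U)+\tilde F_2,
\end{aligned}
\end{equation}
with $|\tilde F_1|+|\tilde F_2|\le C(|U|^3+|U|_3|U_x|_2)$. We abbreviate \eqref{ref} as
\[
U_t=\cA U+\p_xF+F_0,\qquad F=(0,F_1,0,F_2),\qquad F_0=(0,0,0,\omega^2N\tilde E).
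\]

\subsection{Energy estimate}

\begin{lemma}\label{L:energy}
If $\ell\ge3$ and $\e$ is small, then \eqref{sys}, \eqref{data} has a unique global solution $V\in C([0,\infty);H^\ell)$, and $\|V(t)\|_{H^\ell}\le C\e$. Also, $\jp x^2V$ is bounded in $H^\ell$ on bounded time intervals.
\end{lemma}

\begin{proof}
Local existence and uniqueness are standard \cite{K83}, so we give the a priori estimate for small $\|V\|_{H^\ell}$. With $n_j=\rho_j-1$,
\begin{align*}
&\p_tn_j+\p_xu_j=-\p_x(n_ju_j),\qquad E_t+u_1-u_2=n_2u_2-n_1u_1,\\
&m_j\p_tu_j+P_j'\p_xn_j-\mu_j\p_x^2u_j-q_jE=-m_ju_j\p_xu_j+h_j(n_j)\p_xn_j+\tilde h_j(n_j)\p_x^2u_j,
\end{align*}
where $h_j,\tilde h_j$ are smooth and vanish at $0$. Put $\mathcal D=\|\p_xV\|_{H^{\ell-1}}^2+\sum_j\|\p_xu_j\|^2_{H^\ell}$. The physical energy is equivalent to $\|V\|_{L^2}^2$, and its derivative is exactly $-\sum\mu_j\|\p_xu_j\|_{L^2}^2$. For $1\le k\le\ell$, with $L^2$ norms,
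\[
\frac12\frac d{dt}\Big\{\sum_j\big(m_j\|\p_x^ku_j\|^2+P_j'\|\p_x^kn_j\|^2\big)+\|\p_x^kE\|^2\Big\}+\sum_j\mu_j\|\p_x^{k+1}u_j\|^2\le C\|V\|_{H^\ell}\mathcal D.
\]
Indeed, every nonlinear integrand has two differentiated factors. We integrate by parts once in the velocity equation, and once in the term $u_j\p_x^{k+1}n_j\,\p_x^kn_j$. For $0\le k\le\ell-1$, the Poisson equation gives
\[
\frac d{dt}\sum_jm_j\!\int\!\p_x^ku_j\,\p_x^{k+1}n_j+\frac12\sum_jP_j'\|\p_x^{k+1}n_j\|^2+\|\p_x^{k+1}E\|^2
\le C\sum_j\|\p_xu_j\|_{H^\ell}^2+C\|V\|_{H^\ell}\mathcal D.
\]
Adding a small multiple of these last inequalities to the preceding ones, we get a functional $\mathcal E\sim\|V\|_{H^\ell}^2$ with $\mathcal E'+\mathcal D/C\le0$. The weighted bound follows by repeating the $H^\ell$ estimate with bounded approximations of $\jp x^2$ and using Gronwall's inequality.
\end{proof}

In particular, the weighted supremum norms used below are finite and continuous in time.

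\subsection{Spectral analysis and space-time behavior}

\begin{lemma}\label{L:green}
The Green's function of $\p_t-\cA$ can be written as $\mathbb G=\mathbb G^l+\p_x^{15}\mathbb H$, where
\[
|\p_x^i\mathbb G^l|\le C_iT^{-i/2}\Psi\quad(i\ge0),\qquad |\mathbb H|\le Ce^{-t/C}\jp x^{-2}.
\]
\end{lemma}

\begin{proof}
For the linearized system, the computation in Lemma \ref{L:energy} shows that
\[
\sum_j\big(m_j|\hat u_j|^2+P_j'|\hat n_j|^2\big)+|\hat E|^2+\frac{\epsilon_1}{\jp\xi^2}\Re\sum_jm_j\hat u_j\,\overline{i\xi\hat n_j}
\]
decays at the rate $\xi^2/(C\jp\xi^2)$, if $\epsilon_1>0$ is small. At the linear level, passing from $V$ to $U$ costs one derivative, and passing back costs two. Hence
\begin{equation}\label{semi}
|e^{t\cA(\xi)}|\le C\jp\xi^3\exp\big(-t\xi^2/(C\jp\xi^2)\big).
\end{equation}

The matrix $\cA(0)$ vanishes on $(N,\tilde Q)$ and has the eigenvalues $\pm i\omega$ on $(\tilde E,J)$. The first-order part of $\cA(\xi)$ acts only on $(N,\tilde Q)$, where its eigenvalues are $\mp ic\xi$. By analytic perturbation theory \cite[Chapter II]{Kato}, near $\xi=0$ there are four analytic eigenvalues
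\[
\lambda(\xi)=\lambda(0)-ic_j\xi+O(\xi^2),\qquad j\in\{+,-,0\},
\]
with analytic eigenprojections $P(\xi)$. By \eqref{semi}, $\Re\lambda\le-\xi^2/C$. Let $\chi$ be a cut-off supported in this neighbourhood and equal to $1$ near $0$, and put $\widehat{\mathbb G^l}=\chi e^{t\cA}$. For $k\le2$,
\[
\big|\p_\xi^k\big(\chi\,\xi^iP\,e^{t(\lambda+ic_j\xi)}\big)\big|\le CT^{(k-i)/2}e^{-T\xi^2/C}.
\]
Fourier inversion with $k=0$ and $k=2$ gives the first bound.

On the support of $1-\chi$, differentiate $e^{t\cA}$ in $\xi$ by Duhamel's formula. Since $\cA(\xi)$ is a cubic polynomial, \eqref{semi} gives $|\p_\xi^ke^{t\cA}|\le C\jp\xi^{13}e^{-t/C}$ for $k\le2$. So $\widehat{\mathbb H}=(1-\chi)(i\xi)^{-15}e^{t\cA}$ gives the second bound.
\end{proof}

\section{Estimates for the envelope equation}

For $1<\beta<2$, let $X_\beta$ be the space of continuous functions with $\|f\|_\beta=\sup\jp y^\beta|f(y)|<\infty$. Put
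\[
\cH f=\nu f_{yy}+\tfrac12(yf)_y,\qquad G(y)=g_0(y,1)=(4\pi\nu)^{-1/2}e^{-y^2/(4\nu)}.
\]
Then $\cH G=0$ and $\int G=1$. The semigroup generated by $\cH$ preserves integrals, and
\begin{equation}\label{mehler}
e^{\tau\cH}f(y)=\int g_0\big(y-e^{-\tau/2}z,\,1-e^{-\tau}\big)f(z)\,dz.
\end{equation}
We write $f_\perp=f-G\int f$.

\begin{lemma}\label{L:gap}
If $f\in X_\beta$ and $\int f=0$, then $\|e^{\tau\cH}f\|_\beta\le Ce^{-(\beta-1)\tau/2}\|f\|_\beta$. The constant is uniform for $\nu$ in compact subsets of $\{\Re\nu>0\}$.
\end{lemma}

\begin{proof}
For $\tau\le1$ this is clear from \eqref{mehler}. Let $\tau\ge1$, $\lambda=e^{-\tau/2}$ and $\|f\|_\beta=1$. Subtract $g_0(y,1-e^{-\tau})$ from the kernel in \eqref{mehler}. For $|z|\le1/\lambda$ the new kernel is at most $C\lambda|z|\jp y^{-\beta}$. For $|z|\ge1/\lambda$ use $|f(z)|\le C\lambda^\beta\jp{\lambda z}^{-\beta}$. Each region contributes at most $C\lambda^{\beta-1}\jp y^{-\beta}$.
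\end{proof}

The linear flow does not damp the mass, and the cubic term increases it when $v$ is small. The next lemma shows that solutions nevertheless stay bounded.

\begin{lemma}\label{L:bound}
There is $R_1$, depending only on $\nu,\kappa,\delta$, with the following property. Let $v,r\in C([0,\bar\tau];X_b)$ satisfy \eqref{env}, with $\|v(0)\|_b\le1$ and $\|r(\tau)\|_b\le1$. Then $\|v(\tau)\|_b\le R_1$ on $[0,\bar\tau]$.
\end{lemma}

\begin{proof}
Put $d=\frac12+\frac\delta4$ and $\|f\|_Y=\|\jp y^df\|_{L^2}$, so that $X_b\subset Y\subset L^1$. By parabolic regularity, $v\in C((0,\bar\tau];H^1)$ and $v_y\in L^2(0,\bar\tau;Y)$. Multiply \eqref{env} by $2\jp y^{2d}\bar v$ and take the real part. The cubic term drops out, and the drift term gives
\[
\int\big(\tfrac12-d+d\jp y^{-2}\big)\jp y^{2d}|v|^2dy.
\]
Since $\jp y^{2d-2}\le1$, Young's inequality yields
\begin{equation}\label{wen}
\frac d{d\tau}\|v\|_Y^2+\Re\nu\,\|v_y\|_Y^2+\frac\delta8\|v\|_Y^2\le C\big(\|v\|_{L^2}^2+1\big).
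\end{equation}

\emph{A bound in $Y$.} Suppose that there is no uniform bound. Then there are solutions $v_n$, numbers $L_n\to\infty$ and times $0<\tau_n<\tau_n'$ such that
\[
L_n=\|v_n(\tau_n)\|_Y\le\|v_n(\tau)\|_Y\le\|v_n(\tau_n')\|_Y=2L_n\qquad(\tau_n\le\tau\le\tau_n').
\]
By \eqref{wen}, $\tau_n'-\tau_n\ge1/C$. Averaging \eqref{wen} over $[\tau_n,\tau_n+h]$ and letting $h\to0$, we find
\[
\|\p_yv_n(\tau_n)\|_{L^2}^2+L_n^2\le C\big(\|v_n(\tau_n)\|_{L^2}^2+1\big).
\]
Set $\tilde v_n(s)=L_n^{-1}v_n(\tau_n+sL_n^{-2})$. Then $\tilde v_n(0)$ is bounded in $H^1\cap Y$, and its $L^2$ norm is bounded below. The space $H^1\cap Y$ embeds compactly in $L^2\cap C_0(\R)$. So a subsequence of $\tilde v_n(0)$ converges there to some $f\in H^1$ with $f\ne0$. Moreover,
\[
\p_s\tilde v_n=L_n^{-2}\cH\tilde v_n+i\kappa|\tilde v_n|^2\tilde v_n+L_n^{-3}r_n.
\]
The semigroup \eqref{mehler} is strongly continuous on $C_0(\R)$. Hence Duhamel's formula and Gronwall's inequality give, for every fixed $s_0$,
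\[
\tilde v_n\to\tilde v=f\,e^{i\kappa s|f|^2}\quad\text{in }C([0,s_0];C_0(\R)).
\]
Now integrate \eqref{wen} over $[\tau_n,\tau_n+s_0L_n^{-2}]$. The $Y$ norm at the right end is at least the norm at the left end. Therefore $\int_0^{s_0}\|\p_y\tilde v_n\|_{L^2}^2ds\le Cs_0$ for large $n$, with $C$ independent of $s_0$. By lower semicontinuity,
\[
\int_0^{s_0}\big\|f'+i\kappa s\,f\,(|f|^2)'\big\|_{L^2}^2ds\le Cs_0\qquad\text{for all }s_0>0.
\]
This forces $f(|f|^2)'=0$. So $|f|^4$ is constant and $f=0$, a contradiction.

\emph{A bound in $X_b$.} We now have $\|v\|_Y+|\int v|\le C$. By \eqref{wen}, the integral of $\|v_y\|_Y^2$ over any interval of length at most one is bounded. Since $3d>b$, Agmon's inequality gives
\[
\||v|^2v\|_b\le\|\jp y^dv\|_{L^\infty}^3\le C\big(1+\|v_y\|_Y^{3/2}\big).
\]
Duhamel's formula for $v_\perp$ and Lemma \ref{L:gap} then bound $\|v_\perp\|_b$.
\end{proof}

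\section{Pointwise estimate for the nonlinear problem}

The amplitudes of the three waves are
\[
z_\pm=\frac12\Big(N\pm\frac{\tilde Q}c\Big),\qquad A=\frac12e^{i\omega t}\Big(\tilde E-\frac{iJ}\omega\Big).
\]
Thus $N=z_++z_-$, $\tilde E=2\Re(e^{-i\omega t}A)$ and $J=-2\omega\Im(e^{-i\omega t}A)$. We make the following ansatz on an interval $[0,\bar t]$:
\begin{equation}\label{ans}
|z_\pm|\le\e^{3/4}T^\delta\psi_\pm,\qquad |A|\le\e^{3/4}T^\delta\psi_0.
\end{equation}
It holds strictly at $t=0$. We shall improve $\e^{3/4}$ to $C\e$, with $C$ independent of $\bar t$.

We write $f=\cO(p)$ if $|f|\le C\e T^{-p+k\delta}\Psi$, where the number $k$ is absolute; in particular it does not depend on $\delta$. Since $\Psi\le3T^{-1/2}$,
\[
\cO(p)\,\cO(p')=\e\,\cO(p+p'+\tfrac12).
\]
Only finitely many numbers $k$ occur. We fix $\delta\le1/20$ so small that $k\delta\le1/20$ for all of them, and then fix $\ell\ge2+60/\delta$. The letter $\cR$ denotes any remainder of the form $\e\,\cO(\frac32)+\p_x\cO(1)$.

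By \eqref{ans} and Lemma \ref{A1}, products of different waves gain half a power of $T$:
\begin{equation}\label{trans}
z_+z_-=\cO(1),\qquad z_\pm A=\cO(1),\qquad F_0=\cO(1).
\end{equation}

\medskip\noindent\textbf{Step 1. Derivatives.} We claim that
\begin{equation}\label{der}
U=\cO(0),\qquad \p_xU=\cO(\tfrac12),\qquad \p_x^iU=\cO(1)\quad(2\le i\le20).
\end{equation}
On $[x-1,x+1]$, interpolate between \eqref{ans} and the bound $\|U\|_{W^{\ell-2,\infty}}\le C\e$ from Lemma \ref{L:energy}. This gives $|U|_{60}\le C\e^{3/4}(T^\delta\Psi)^{1-\delta}$. Since $F$ and $F_0$ are at least quadratic, $\p_x^iF$ and $\p_x^iF_0$ are $\cO(\frac12)$ for $i\le57$. By Duhamel's principle,
\begin{equation}\label{duh}
\begin{aligned}
\p_x^iU={}&\p_x^i\mathbb G(t)*U_0+\int_0^t\mathbb H(t-s)*\p_x^{i+15}(\p_xF+F_0)\,ds\\
&+\int_0^t\p_x^{i+1}\mathbb G^l(t-s)*F\,ds+\int_0^t\p_x^i\mathbb G^l(t-s)*F_0\,ds.
\end{aligned}
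\end{equation}
For $i\le40$ the first term is $\cO(i/2)$, by Lemmas \ref{L:green} and \ref{A1}. For the integrals we use Lemma \ref{A2}(b). It says that a kernel bounded by $CT^{-p'}\Psi$ and a source $\cO(p)$ produce $\cO(p+p'-1)$ when $p,p'\le1$. The kernel $\mathbb H$ admits $p'=1$. For the three integrals in \eqref{duh}, in order, we may take
\[
(p',p)=(1,\tfrac12),\ (\tfrac12,\tfrac12),\ (0,1)\ \text{ if }i=0,\qquad
(p',p)=(1,\tfrac12),\ (1,\tfrac12),\ (\tfrac12,1)\ \text{ if }1\le i\le40.
\]
Hence $U=\cO(0)$, and $\p_x^iU=\cO(\frac12)$ for $1\le i\le40$.

It follows that $\p_x^iF$ and $\p_x^iF_0$ are $\cO(1)$ for $1\le i\le37$. Now let $2\le i\le20$. In the first and third integrals we take $(p',p)=(1,1)$. In the second we take $(\frac32,\frac12)$ on $[0,t/2]$. On $[t/2,t]$ we move one derivative onto $F$ and take $(1,1)$. This proves \eqref{der}.

From \eqref{ref} we also obtain
\begin{equation}\label{dt}
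\p_x^i(\p_t\pm c\,\p_x)z_\pm=\cO(1),\qquad \p_x^i\p_tA=\cO(1)\qquad(i\le10).
\end{equation}

\medskip\noindent\textbf{Step 2. Removal of the nonresonant terms.} Note that
\[
\frac{J^2}{\omega^2}-\frac{\tilde E^2}2=|A|^2-3\Re(e^{-2i\omega t}A^2).
\]
So \eqref{ref} and \eqref{F} become
\begin{equation}\label{modes}
\begin{aligned}
\cL_\pm z_\pm&=\mp\frac1{2c}\p_x\Big\{\Gamma(z_+^2+z_-^2)+\frac{|A|^2}m\Big\}+\mathcal N_\pm+\p_x\cO(1),\\
\cL_0A&=-\frac{i\omega}2N\big(A+e^{2i\omega t}\bar A\big)+\mathcal N_0+\p_x\cO(1).
\end{aligned}
\end{equation}
The terms $\p_x\cO(1)$ contain $\p_x^3N$, $\p_x\tilde F_j$, $\p_x(z_+z_-)$ and $\p_x(z_\pm A)$; see \eqref{trans} and \eqref{der}. Each $\mathcal N_j$ is a linear combination of terms
\[
\p_x(e^{ik\omega t}h),\qquad k\in\mathbb Z\setminus\{0\},
\]
where $h$ is the first derivative of one of $z_\pm,A,\bar A$, or a product of two of these four functions. Here we used that the only nonoscillating quadratic terms in $e^{i\omega t}F_2$ are multiples of $z_\pm A$.

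For such $h$, the functions $h_t,h_x,h_{xx}$ are $\cO(1)$ by \eqref{der} and \eqref{dt}. Hence, for each $j$,
\begin{equation}\label{nf1}
\p_x(e^{ik\omega t}h)=\cL_j\Big(\frac{e^{ik\omega t}h_x}{ik\omega}\Big)+\p_x\cO(1),\qquad h_x=\cO(1).
\end{equation}
Next let $h=z_\mp^2$ with $c'=\mp c$, or $h=|A|^2$ with $c'=0$. By \eqref{dt}, $(\p_t+c'\p_x)h=\e\,\cO(\frac32)$. Therefore
\begin{equation}\label{nf2}
(\pm c-c')\,\p_xh=\cL_\pm h-(\p_t+c'\p_x)h+\nu_s\p_xh_x=\cL_\pm h+\cR.
\end{equation}
Subtracting from $z_\pm$ the corrections supplied by \eqref{nf1} and \eqref{nf2}, we obtain functions $\zeta_\pm$ with
\begin{equation}\label{zz}
z_\pm=\zeta_\pm-\frac\Gamma{4c^2}z_\mp^2-\frac{|A|^2}{2mc^2}+\cO(1).
\end{equation}
In particular $z_\pm-\zeta_\pm=\cO(\frac12)$, so $z_\pm^2=\zeta_\pm^2+\cO(1)$. Thus
\begin{equation}\label{burg}
\cL_\pm\zeta_\pm\pm\frac\Gamma{2c}\p_x\zeta_\pm^2=\cR.
\end{equation}

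Adding the two identities \eqref{zz} exhibits the cavity:
\begin{equation}\label{cav}
N=\zeta_++\zeta_--\frac{|A|^2}{mc^2}-\frac\Gamma{4c^2}(z_+^2+z_-^2)+\cO(1).
\end{equation}
Insert this in the second equation of \eqref{modes}. The terms $z_\pm^2A$ and $\cO(1)A$, and their analogues with $\bar A$, are $\e\,\cO(\frac32)$ by \eqref{trans}. The oscillating cubic term is removed by
\[
e^{2i\omega t}|A|^2\bar A=\cL_0\Big(\frac{e^{2i\omega t}|A|^2\bar A}{2i\omega}\Big)+\cR,\qquad |A|^2\bar A=\e^2\cO(1).
\]
Together with \eqref{nf1}, this gives a function $B=A+\cO(1)$ such that
\begin{equation}\label{B}
\cL_0B=i\kappa|B|^2B-\frac{i\omega}2(\zeta_++\zeta_-)\big(B+e^{2i\omega t}\bar B\big)+\cR.
\end{equation}
The corrections from \eqref{nf1} are exact derivatives. Hence
\begin{equation}\label{B0}
\int B(x,0)\,dx=M_0+O(\e^3).
\end{equation}

\medskip\noindent\textbf{Step 3. The sound waves.} Write a remainder as $\cR=f_1+\p_xf_2$, with $|f_1|\le C\e^2T^{-5/4}\Psi$ and $|f_2|\le C\e T^{-19/20}\Psi$. Apply Lemma \ref{A2}(a), with $p=b$ for $f_1$ and $p=19/20$ for $f_2$. For every $j$,
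\begin{equation}\label{rem}
\int_0^t|g_j(t-s)|*|f_1|\,ds\le C\e^2\psi_j,\qquad \int_0^t|\p_xg_j(t-s)|*|f_2|\,ds\le C\e T^{-1/8}\psi_j.
\end{equation}
Let $K(t)$ be the supremum of $|\zeta_\pm|/\psi_\pm$ up to time $t$. By Lemma \ref{A1}, the quadratic term in \eqref{burg} contributes at most
\[
CK^2\psi_\pm\int_0^t(t-s)^{-1/2}S^{-1/2}ds\le CK^2\psi_\pm.
\]
So $K\le C\e+CK^2$, and by continuity
\begin{equation}\label{zeta}
|\zeta_\pm|\le C\e\psi_\pm.
\end{equation}

\medskip\noindent\textbf{Step 4. The plasma wave.} Put
\[
\tau=\log T,\qquad w(y,\tau)=\sqrt T\,B(\sqrt Ty,t),\qquad R(\tau)=\sup_{\tau'\le\tau}\|w(\tau')\|_a.
\]
Thus $|B|\le R\psi_0$. By \eqref{B}, \eqref{zeta} and Lemma \ref{A1},
\[
\cL_0B=i\kappa|B|^2B+f_1+\p_xf_2,\qquad |f_1|\le C\e(\e+R)T^{-1-\delta/2}\Psi,\qquad f_2=\cO(1).
\]
The error $f_1$ travels with the sound waves, and in our weighted norms it is small only after integration in time. We therefore subtract a damped Duhamel integral:
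\[
\tilde\varrho(t)=\int_0^t\frac ST\,g_0(t-s)*(f_1+\p_xf_2)(s)\,ds,\qquad \varrho(y,\tau)=\sqrt T\,\tilde\varrho(\sqrt Ty,t),\qquad v=w-\varrho.
\]
Use \eqref{rem} for $f_2$. For $Sf_1$, use Lemma \ref{A2}(a) with $p=\delta/2$, once with $\beta=a$ and once with $\beta=b$. We obtain
\begin{equation}\label{rho}
\|\varrho\|_a\le C\e(1+R),\qquad \|\varrho\|_b\le C\e(1+R)e^{-\delta\tau/4},\qquad \Big|\int\varrho\,dy\Big|\le C\e(\e+R)e^{-\delta\tau/2}.
\end{equation}
The last bound holds because $\p_xf_2$ has zero integral. Since $\cL_0\tilde\varrho=f_1+\p_xf_2-\tilde\varrho/T$,
\begin{equation}\label{v}
v_\tau=\cH v+i\kappa|w|^2w+\varrho.
\end{equation}
This is \eqref{env} with $r=\varrho+i\kappa(|w|^2w-|v|^2v)$.

Let $M(\tau)=\int v\,dy$. Since $3b\ge a$, Lemma \ref{L:gap} applied to \eqref{v} gives
\begin{equation}\label{Ra}
R(\tau)\le C\e+C\sup_{\tau'\le\tau}\big(|M|+\|w\|_b^3+\|\varrho\|_a\big).
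\end{equation}
Suppose that $R\le\bar R$ up to some time, where $\bar R$ is a constant. If $\e$ is small in terms of $\bar R$, then \eqref{rho} gives $\|\varrho\|_a\le1$ and $\|r\|_b\le1$. Lemma \ref{L:bound} then yields $\|v\|_b\le R_1$. By \eqref{Ra}, $R\le C(1+R_1)^3$, with $C$ independent of $\bar R$. Choose $\bar R$ to be twice this number. By continuity,
\begin{equation}\label{Rall}
R(\tau)\le\bar R,\qquad \|r(\tau)\|_b\le C\e e^{-\delta\tau/4}.
\end{equation}

For shorter times, \eqref{B0}, \eqref{rho} and \eqref{v} give $|M(\tau)-M_0|\le C\tau R^3+C\e(\e+R)$. So \eqref{Ra} implies $R\le C\e+C\e R+C(1+\tau)R^3$. By continuity, for some $c_1>0$,
\begin{equation}\label{short}
R(\tau)\le C\e,\qquad M(\tau)=M_0+O(\e^2+\e^3\tau)\qquad(\tau\le c_1\e^{-2}).
\end{equation}

\medskip\noindent\textbf{Step 5. Closing the ansatz.} For small $\e$, \eqref{Rall} and \eqref{short} together give $R\le C\e T^{\delta/4}$ at all times. By Lemma \ref{A1}, any term $\cO(1)$ is at most $C\e\psi_j$ for each $j$. Hence
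\[
|A|\le(R+C\e)\psi_0\le C\e T^{\delta/4}\psi_0.
\]
In \eqref{zz} we may replace $z_\mp^2$ and $|A|^2$ by $\zeta_\mp^2$ and $|B|^2$. Since $T^{-1/2}\Psi\le CT^{\delta/2}\psi_\pm$, we get
\[
|z_\pm|\le C\e\psi_\pm+C\e^2T^{\delta/2}\,T^{-1/2}\Psi\le C\e T^\delta\psi_\pm.
\]
This improves \eqref{ans}. Therefore all the estimates of this section hold for all $t\ge0$.

By \eqref{back}, \eqref{der}, \eqref{zz} and \eqref{zeta}, we have $|V|\le C\e\Psi+CR\psi_0$. This proves \eqref{main} and, by \eqref{short}, its sharper form for $\log T\le c_1\e^{-2}$. We also have
\begin{equation}\label{Ev}
E-\frac{iJ}\omega=2e^{-i\omega t}A+\cO(\tfrac12),\qquad A=T^{-1/2}(v+\varrho)\Big(\frac x{\sqrt T},\tau\Big)+\cO(1).
\end{equation}
With \eqref{rho}, this gives the bound for the last term in \eqref{prof}.

\medskip\noindent\textbf{Step 6. The profile of the sound waves.} Put $\|f\|_{(t)}=\|f\|_{L^1}+\sqrt T\|f\|_{L^\infty}$ and $h=\zeta_\pm-\Theta_\pm$. The Cole--Hopf formula gives $|\Theta_\pm|\le C\e\psi_\pm$. By \eqref{burg},
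\[
\cL_\pm h=\mp\frac\Gamma{2c}\p_x\big((\zeta_\pm+\Theta_\pm)h\big)+f_1+\p_xf_2,
\]
with $f_1,f_2$ as in Step 3. The integral of $z_\pm$ is conserved and equals that of $\Theta_\pm$. Also $\|z_\pm-\zeta_\pm\|_{L^1}\to0$. Therefore
\[
\int h(x,0)\,dx+\int_0^\infty\!\!\int f_1\,dx\,ds=0.
\]
For $t\ge1$ and $s\le t/2$ we have
\[
\|g_\pm(\cdot-y,t-s)-g_\pm(\cdot,t)\|_{(t)}\le C\big((|y|+s)/\sqrt T\big)^{\delta/2}.
\]
Hence, in Duhamel's formula, $h(0)$ and the part $s\le t/2$ of $f_1$ together contribute at most $C\e T^{-\delta/4}$. The rest of $f_1$ contributes at most $C\e T^{-1/4}$, and $f_2$ is covered by \eqref{rem}. Thus
\[
\|h(t)\|_{(t)}\le C\e T^{-\delta/4}+C\e\int_0^t(t-s)^{-1/2}S^{-1/2}\|h(s)\|_{(s)}\,ds.
\]
For small $\e$ this gives $\|h(t)\|_{(t)}\le C\e T^{-\delta/4}$. Finally, $N-\zeta_+-\zeta_-$ and $Q-c(\zeta_+-\zeta_-)$ are $\cO(\frac12)$. So \eqref{prof} follows, and Theorem \ref{T1} is proved.

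\section{Large-time behavior of the plasma wave}

In this section $\|\cdot\|$ is the norm of $X_b$, and $\gamma=\delta/4>2\sigma$ is the corresponding decay rate in Lemma \ref{L:gap}. Recall that $v=MG+v_\perp$, $\|v(0)\|\le C\e$ and $\|r(\tau)\|\le C\e e^{-\sigma\tau}$.

\subsection{The first stage}

Let $\tau_1\in(0,\infty]$ be the first time at which $|M(\tau)|=e^{-\sigma\tau/8}$. For $\tau\le\tau_1$ we have $|M|\le C\e$. This follows from \eqref{short} when $\tau\le c_1\e^{-2}$, and from the definition of $\tau_1$ afterwards. By Lemma \ref{L:gap},
\[
\|v_\perp(\tau)\|\le C\e e^{-\sigma\tau}+C\int_0^\tau e^{-\gamma(\tau-s)}\big(|M|^3+\|v_\perp\|^3\big)ds.
\]
By continuity, $\|v_\perp\|\le C\e$ for $\tau\le\tau_1$. Absorbing the last term, we then get $\|v_\perp\|\le Ce^{-3\sigma\tau/8}$.

If $\tau_1=\infty$, then $\|v\|\le C\min\{\e,e^{-\sigma\tau/8}\}$ for all $\tau$. By \eqref{Ev}, alternative (i) of Theorem \ref{T2} holds.

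From now on let $\tau_1<\infty$, and put $I_1=|M(\tau_1)|^2$. Then
\begin{equation}\label{start}
I_1\le C\e^2,\qquad \|v_\perp(\tau_1)\|\le CI_1^{3/2},\qquad \|r(\tau)\|\le CI_1^4e^{-\sigma(\tau-\tau_1)}.
\end{equation}
If $|M_0|\ge\e^{3/2}$, then \eqref{short} shows that we are in this case, and that
\begin{equation}\label{nondeg}
\tau_1\le C\log(1/\e),\qquad I_1=|M_0|^2\big(1+O(\e^{1/2})\big).
\end{equation}

\subsection{Reduction to a scalar equation}

Write $v=M(G+\varphi)$, where $\int\varphi=0$, and put $I=|M|^2$. Define the real polynomial maps
\[
\Phi(\varphi)=i\kappa\int|G+\varphi|^2(G+\varphi)\,dy,\qquad
\mathcal F(\varphi)=i\kappa|G+\varphi|^2(G+\varphi)-\Phi(\varphi)(G+\varphi).
\]
Note that $\int\mathcal F(\varphi)=0$. As long as $M\ne0$, equation \eqref{env} is equivalent to
\begin{equation}\label{polar}
\frac{M'}M=I\Phi(\varphi)+\frac1M\int r,\qquad
\varphi_\tau=\cH\varphi+I\mathcal F(\varphi)+\frac1M\Big(r-(G+\varphi)\int r\Big).
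\end{equation}
By Lemma \ref{L:gap}, $\mathcal K=\int_0^\infty e^{\tau\cH}d\tau$ is bounded on the functions in $X_b$ with zero integral, and there $\cH\mathcal K=-\mathrm{Id}$. For small $I\ge0$, the implicit function theorem gives a unique small solution $\varphi_I$ of $\varphi=I\mathcal K\mathcal F(\varphi)$. It is smooth in $I$, even in $y$, and satisfies
\[
\cH\varphi_I+I\mathcal F(\varphi_I)=0,\qquad \varphi_I=I\mathcal K\mathcal F(0)+O(I^2).
\]
Put $\Lambda(I)=\Re\Phi(\varphi_I)$. A Gaussian integration gives
\[
\int|G|^2G\,dy=\frac1{4\pi\sqrt{2|\nu|^2+\nu^2}},\qquad\text{so that}\qquad \Lambda(0)=\alpha.
\]

\begin{lemma}\label{L:scalar}
Let $I_0>0$ be small in terms of $(\nu,\kappa)$, and then let $\e$ be small. For $\tau\ge\tau_1$, as long as $I_1/2\le I\le I_0$,
\begin{align}
\|\varphi-\varphi_I\|&\le C_1I^2|\Lambda(I)|+CI_1e^{-\sigma(\tau-\tau_1)},\label{slave}\\
(1/I)'&=-2\Lambda(I)\big(1+\mathsf e(\tau)\big)+O\big(I_1e^{-\sigma(\tau-\tau_1)}\big),\qquad |\mathsf e|\le C_1I^2\le\tfrac12.\label{scalar}
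\end{align}
For $\kappa=1$, $\nu=1+i\eta$ and $0\le\eta\le1$, the constant $C_1$ and the threshold for $I_0$ are absolute.
\end{lemma}

\begin{proof}
We work on the maximal interval on which also $\|\varphi\|\le1$. The constants $C_2,C_3$ below depend only on $(\nu,\kappa)$, uniformly in the stated range. Put
\[
\tilde\varphi=\varphi-\varphi_I,\qquad k(I)=I^2|\Lambda(I)|,\qquad f(\tau)=I_1^3e^{-\sigma(\tau-\tau_1)}.
\]
By \eqref{start}, $\|\tilde\varphi(\tau_1)\|\le CI_1$, and $\|r\|/|M|\le f$ for small $\e$. By \eqref{polar},
\begin{equation}\label{Ip}
|I'-2I^2\Lambda(I)|\le C_2\big(I^2\|\tilde\varphi\|+f\big),
\end{equation}
and
\[
\tilde\varphi_\tau=\cH\tilde\varphi+I\big(\mathcal F(\varphi)-\mathcal F(\varphi_I)\big)-I'\p_I\varphi_I+O(f).
\]
All the source terms in this equation have zero integral. By Lemma \ref{L:gap}, $\|\tilde\varphi\|\le\Pi$, where $\Pi$ solves
\[
\Pi'=-\gamma\Pi+C_2\big(I\|\tilde\varphi\|+k(I)+f\big),\qquad \Pi(\tau_1)=C_2\|\tilde\varphi(\tau_1)\|.
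\]
The function $k$ is Lipschitz, and \eqref{Ip} gives $|\frac d{d\tau}k(I)|\le C_3I(k+I^2\Pi+f)$ almost everywhere. Take $K=4C_2/\gamma$. Then take $I_0$ so small that $C_2I_0+KC_3I_0^3\le\gamma/2$ and $KC_3I_0\le C_2$. We find
\[
(\Pi-Kk)'\le-\frac\gamma2(\Pi-Kk)+2C_2f.
\]
Since $\gamma/2>\sigma$, this proves \eqref{slave}. For small $I_0$ and $\e$, it follows that $\|\varphi\|\le1/2$, so the extra restriction on $\varphi$ is never reached. Finally, insert \eqref{slave} in \eqref{Ip}, divide by $I^2$, and use $f\le4I^2I_1e^{-\sigma(\tau-\tau_1)}$. This gives \eqref{scalar}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Take $I_0$ so small that $\Lambda\ge\alpha/2$ on $[0,I_0]$. For small $\e$, \eqref{scalar} gives $(1/I)'\le-\alpha/4$. So $I$ increases and reaches $I_0$ at a finite time $\tau_*$. Moreover,
\[
\int_{\tau_1}^{\tau_*}I\,d\tau\le\frac4\alpha\log\frac{I_0}{I_1}.
\]
Since $\Lambda(I)=\alpha+O(I)$, integration of \eqref{scalar} yields
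\begin{equation}\label{taus}
\tau_*-\tau_1=\frac1{2\alpha I_1}+O\Big(\log\frac1{I_1}\Big).
\end{equation}
By \eqref{slave}, $\|\varphi(\tau_*)\|\le CI_0$. If $I_0$ is small enough, it follows that $|v(0,\tau_*)|\ge\frac12|G(0)|\sqrt{I_0}$. By \eqref{Ev},
\[
\sqrt T\,|A(0,t)|\ge\tfrac14|G(0)|\sqrt{I_0}\qquad\text{at }t=e^{\tau_*}-1.
\]
During the next period $2\pi/\omega$, the value $A(0,t)$ changes by $O(\e T^{-1/2})$, by \eqref{dt}. In that period $e^{-i\omega t}$ runs through the whole unit circle. So (ii) holds at some time in the period, with $c_*=\frac14|G(0)|\sqrt{I_0}$.

For small $\e$, (i) and (ii) exclude each other. Finally, \eqref{time} follows from \eqref{nondeg} and \eqref{taus}. \qed

\subsection{Proof of Theorem \ref{T3}}

The substitution $v(y)=\kappa^{-1/2}\tilde v(y/\sqrt{\Re\nu})$ reduces \eqref{env} to the case $\kappa=1$, $\nu=1+i\eta$. It changes only the constants in \eqref{start}. With $\varphi^{(1)}=\mathcal K\mathcal F(0)$,
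\[
\Lambda'(0)=\Re\Big\{i\int\big(2|G|^2\varphi^{(1)}+G^2\overline{\varphi^{(1)}}\big)dy\Big\}.
\]
By \eqref{mehler}, Lemma \ref{L:gap} and dominated convergence, this is continuous in $\eta\in[0,1]$.

We compute its value at $\eta=0$. Write $G_\theta=(4\pi\theta)^{-1/2}e^{-y^2/(4\theta)}$, so that $G=G_1$, and put $\mathsf g=(4\pi\sqrt3)^{-1}$. Then
\[
G^3=\mathsf g\,G_{1/3},\qquad e^{\tau\cH}G_{1/3}=G_{1-\frac23e^{-\tau}},\qquad \int G^2G_\theta\,dy=\mathsf g\Big(\frac{2\theta+1}3\Big)^{-1/2}.
\]
Hence $\varphi^{(1)}=i\mathsf g\,\mathcal K(G_{1/3}-G)$ is purely imaginary, and
\[
\Lambda'(0)\big|_{\eta=0}=-\mathsf g^2\int_0^\infty\Big\{\Big(1-\frac49e^{-\tau}\Big)^{-1/2}-1\Big\}d\tau=-2\mathsf g^2\log\frac6{3+\sqrt5}=:-\lambda_0<0.
\]
On the other hand, \eqref{alpha} gives $\Lambda(0)=\mathsf g\eta/3+O(\eta^2)$.

The derivative $\Lambda''$ is bounded near $I=0$, uniformly in $\eta\in[0,1]$. So there are absolute constants $I_0,\eta_0$ such that, for $0<\eta\le\eta_0$, Lemma \ref{L:scalar} applies, $\Lambda'\le-\lambda_0/2$ on $[0,I_0]$, and $\Lambda$ has a unique zero $I_*$ there, with
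\[
0<I_*\le\frac{I_0}2,\qquad I_*=\frac{\mathsf g\,\eta}{3\lambda_0}\,(1+o(1))\quad(\eta\to0).
\]
Define
\[
W=\sqrt{I_*}\,(G+\varphi_{I_*}),\qquad i\Omega=I_*\Phi(\varphi_{I_*}).
\]
Then $\Omega$ is real, $W$ solves the equation in \eqref{W}, and $|W(0)|^2=(1+o(1))I_*/(4\pi)$. Undoing the substitution gives \eqref{W}.

Now take a solution in case (ii), so that $\tau_1<\infty$. Let $\e$ be so small that $I_1<I_*$. By \eqref{scalar}, almost everywhere,
\begin{equation}\label{conv}
\frac d{d\tau}\Big|\frac1I-\frac1{I_*}\Big|\le-\frac{\lambda_0}2|I-I_*|+CI_1e^{-\sigma(\tau-\tau_1)}.
\end{equation}
In the same way, the positive part of $1/I_*-1/I$ has derivative at most $CI_1e^{-\sigma(\tau-\tau_1)}$, and it vanishes at $\tau_1$. Therefore
\[
\frac1{I_*}-CI_1\le\frac1I\le\frac1{I_1}+CI_1.
\]
So $I$ stays in $(I_1/2,I_0)$, and Lemma \ref{L:scalar} applies for all $\tau\ge\tau_1$.

Since $|I-I_*|=II_*|1/I-1/I_*|$, inequality \eqref{conv} shows that $I\to I_*$. Once $I\ge I_*/2$, it also gives $I-I_*=O(e^{-\sigma_1\tau})$, with $\sigma_1\in(0,\sigma]$ depending only on the coefficients. By \eqref{slave}, $\|\varphi-\varphi_{I_*}\|=O(e^{-\sigma_1\tau})$. Then \eqref{polar} gives $M'/M=i\Omega+O(e^{-\sigma_1\tau})$. Consequently, for some $\vartheta\in\R$,
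\[
\|v(\tau)-e^{i(\vartheta+\Omega\tau)}W\|=O(e^{-\sigma_1\tau}).
\]
With \eqref{Ev}, this proves \eqref{Easy}. For $|x|\le ct/2$, \eqref{zeta} gives $\zeta_\pm=O(T^{-1-\delta/2})$. Since $z_\pm^2=\zeta_\pm^2+\cO(1)$, formula \eqref{Nasy} now follows from \eqref{cav}. \qed

\section{Appendix}

For $1<\beta<2$ and $r>0$, put $\phi_r(x)=r^{-1/2}\jp{x/\sqrt r}^{-\beta}$. Here we let $\psi_j=\phi_T(x-c_jt)$ and $\Psi=\sum_j\psi_j$. For $\beta=a$ these are the functions used above, and they increase as $\beta$ decreases. Note that
\[
|\p_x^kg_j(x,t)|\le Ct^{-k/2}\phi_t(x-c_jt).
\]

\begin{lemma}\label{A1}
We have $\phi_r*\phi_{r'}\le C\phi_{r+r'}$. Moreover,
\[
\psi_j\psi_k\le CT^{-(1+\beta)/2}\Psi\quad(j\ne k),\qquad \Psi\le CT^{\beta/2}\psi_j.
\]
\end{lemma}

\begin{proof}
The $L^1$ norm of $\phi_r$ does not depend on $r$, so $\phi_r*\phi_{r'}\le C(r+r')^{-1/2}$. In the convolution integral, one of the two arguments has modulus at least $|x|/2$. This gives the further bound $C(r+r')^{(\beta-1)/2}|x|^{-\beta}$, and the first claim follows. For the second, one of $|x-c_jt|$ and $|x-c_kt|$ is at least $ct/2$. The third follows from $\jp{y+z}\le2\jp y\jp z$.
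\end{proof}

\begin{lemma}\label{A2}
Let $|f(x,s)|\le S^{-p}\Psi(x,s)$.

(a) If $p\le\beta$ and $k\in\{0,1\}$, then for every $j$,
\[
\int_0^t|\p_x^kg_j(t-s)|*|f(s)|\,ds\le C\psi_j\Big\{\int_0^t(t-s)^{-k/2}S^{-p}ds+T^{\frac{1+\beta}2-p-\frac k4}\Big\}.
\]

(b) Let $\beta=a$ and $|K(x,t)|\le T^{-p'}\Psi(x,t)$. Then
\[
\int|K(t-s)|*|f(s)|\,ds\le CT^{1-p-p'+\delta}\Psi.
\]
Here the integral is over $[0,t/2]$ if $p\le1$, or over $[t/2,t]$ if $p'\le1$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{A1}, it suffices to bound
\begin{equation}\label{basic}
\int_0^t(t-s)^{-k/2}S^{-p}\phi_T(X-\lambda s)\,ds,\qquad X=x-c_jt,\quad\lambda\in\{0,\pm c,\pm2c\}.
\end{equation}
Where $|X|\le\sqrt T$ or $|X-\lambda s|\ge|X|/2$, we have $\phi_T(X-\lambda s)\le C\phi_T(X)$. This gives the first term. On the remaining set, $\lambda\ne0$, $\sqrt T\le|X|\le CT$, and $S$ is comparable to $|X|$. Splitting at $t-s=\sqrt T$, we find
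\[
\int_0^t(t-s)^{-k/2}\phi_T(X-\lambda s)\,ds\le CT^{-k/4}.
\]
So this set contributes at most
\[
C|X|^{-p}T^{-k/4}\le C\phi_T(X)\,T^{\frac{1-\beta}2-\frac k4}|X|^{\beta-p}\le C\phi_T(X)\,T^{\frac{1+\beta}2-p-\frac k4}.
\]

(b) By Lemma \ref{A1}, the integrand is at most
\[
C(1+t-s)^{-p'}S^{-p}\sum_{j,j'}\phi_T\big(x-c_j(t-s)-c_{j'}s\big).
\]
On $[0,t/2]$ the first factor is at most $CT^{-p'}$. For $p\le1$, our bound for \eqref{basic} with $k=0$ is at most $CT^{1-p+\delta}\psi_j$. On $[t/2,t]$, exchange $s$ and $t-s$ and argue in the same way.
\end{proof}

\end{document}
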